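\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Ker}{Ker}

\title{On the analyticity of the base of a Riemannian submersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, by the chain rule, of Lempert's theorem that the base of
a Riemannian submersion is real analytic whenever the total space is.
\end{abstract}

\section{Introduction}

Let $\vp$ be a differentiable map between finite dimensional Riemannian
manifolds $(X,h)$ and $(Y,k)$, and call a vector in $TX$ horizontal if it is
orthogonal to $\Ker\vp_*$. The map is a Riemannian submersion if at each point
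$\vp_*$ takes the horizontal vectors isometrically onto the tangent space of
$Y$. The subject of this note is the following theorem of Lempert
\cite[Theorem 1.1]{L}. Throughout, analytic means real analytic.

\begin{thm}\label{main}
Let $\vp$ be a $C^\infty$ Riemannian submersion of an analytic Riemannian
manifold $(X,h)$ onto a $C^\infty$ Riemannian manifold $(Y,k)$. Then $k$ is
analytic with respect to a suitable analytic structure on $Y$.
\end{thm}

The difficulty, as Lempert points out, is that $\vp$ and its fibers can fail to
be analytic; the signed distance to a nonanalytic hypersurface is an example.
We will see that nevertheless, in normal coordinates on $Y$, the Jacobian matrix
of $\vp$ is analytic along one analytic submanifold transverse to the fibers.
This is enough to determine $k$. The precise result, Theorem \ref{precise},
needs only $\vp\in C^2$, and contains the finite regularity version
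\cite[Theorem 4.1]{L}.

Lempert's proof goes through complex analysis. It puts an adapted complex
structure on a space of geodesics of $X$, passes to a CR submanifold and then to
its quotient, and concludes by a regularity theorem for adapted complex
structures. The closest precedent of the proof below is a later work of Lytchak
and Wilking \cite{LW}. Answering a question in \cite{L}, they prove the
$C^\infty$ analog of Theorem \ref{main}, even for $C^1$ submersions and for
submetries, a generality that we do not reach. They parametrize $Y$ by composing
$\vp$ with the exponential map of a single horizontal space, and express the
metric through the curvature tensor of $X$ and the second fundamental form of a
fiber at one point, see \cite[Section 1.6.2]{LW}. Their tools include spaces of
Jacobi fields and the structure theory of submetries.

We use the same parametrization, and the principle that the fiber should enter
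only through data at one point is also theirs. The simplification is that the
geometric computation of the metric can be skipped altogether. We differentiate
one classical identity, \eqref{identity} below, solve for the Jacobian of $\vp$,
and substitute it in the definition of a Riemannian submersion. This gives a
closed formula for $k$, \eqref{formula}, whose analyticity is evident.
Curvature, second fundamental forms, the Jacobi equation and distance functions
play no role. Apart from the equation of geodesics, we rely only on the inverse
function theorem and on the basic theorems about ordinary differential
equations: existence of solutions and, for analytic equations, analytic
dependence on initial values.

In Section 2 we recall the identity, with proof. Section 3 derives the formula
for $k$, and Section 4 assembles the analytic structure of $Y$.

\section{Horizontal geodesics}

Let $p\in[1,\infty]$; for nonintegral $p$, $C^p$ is the H\"older class. In this
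section and the next, $(X,h)$ is analytic, $Y$ is a $C^{p+1}$ manifold with a
$C^p$ metric $k$, and $\vp:X\to Y$ is a $C^{p+1}$ Riemannian submersion. We work
near a fixed point of $X$ and its image, in analytic, resp.\ $C^{p+1}$
coordinates centered at these points. Thus $X\subset\bR^m$ and $Y\subset\bR^n$
are open, $\vp(0)=0$, and $h,k$ are matrix valued functions. A prime denotes the
Jacobian matrix, and $|\cdot|$ the Euclidean norm.

Let $L(x)v$ be the horizontal vector at $x$ that $\vp'(x)$ maps to $v\in\bR^n$.
Then $h(Lv,u)=k(v,\vp'u)$, both for horizontal $u$ and for $u\in\Ker\vp'$, hence
for all $u$. So $L=h^{-1}\vp'^{\,T}(k\circ\vp)$ is of class $C^1$, and
$\vp'L=I$ reads
\begin{equation}\label{sub}
k(\vp(x))^{-1}=\vp'(x)\,h(x)^{-1}\,\vp'(x)^T.
\end{equation}

Write $\exp(x,u)$ for the position at time $1$ of the geodesic of $h$ that
starts at $x$ with velocity $u$. This function is analytic near $(0,0)$, and
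$\exp(x,u)=x+u+O(|u|^2)$. Let $F=\vp^{-1}(0)$, a $C^2$ submanifold of $X$, and
for $(z,v)\in F\times\bR^n$ near $(0,0)$ put
\[
E(z,v)=\exp\big(z,L(z)v\big),\qquad s(v)=E(0,v),\qquad c(v)=\vp(s(v)).
\]
The map $s$ is analytic. Since $c'(0)=\vp'(0)L(0)=I$, the map $c$ is a $C^{p+1}$
diffeomorphism between neighborhoods of $0$.

\begin{lem}\label{lift}
For $(z,v)\in F\times\bR^n$ near $(0,0)$,
\begin{equation}\label{identity}
\vp(E(z,v))=c(v).
\end{equation}
\end{lem}

This is the familiar fact that horizontal lifts of geodesics are geodesics, see
Hermann \cite{H} and O'Neill \cite[Chapter 7]{O}. We include a proof to cover
all $p\ge1$.

\begin{proof}
For small $v$ there is a geodesic $y:[0,1]\to Y$ with $y(0)=0$, $\dot y(0)=v$
and $|\dot y|\le2|v|$, by Peano's existence theorem and rescaling of time. If
$z\in F$ and $v$ are small, the solution of $\dot x=L(x)\dot y$, $x(0)=z$,
exists on $[0,1]$, and $\vp\circ x=y$ because $\vp'L=I$. It suffices to show
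that $x$ is a geodesic, for then $\vp(E(z,v))=\vp(x(1))=y(1)$ is independent of
$z$.

Geodesics are governed by the Hamiltonians $H(x,\xi)=\xi^Th(x)^{-1}\xi/2$ and
$K(y,\eta)=\eta^Tk(y)^{-1}\eta/2$. By \eqref{sub},
$H(x,\vp'(x)^T\eta)=K(\vp(x),\eta)$. Differentiating in $x$ we find
\[
H_x+SH_\xi=\vp'^{\,T}K_y,
\]
where $S$ is the Hessian matrix of $x\mapsto\eta^T\vp(x)$. Along our curves let
$\eta=k\dot y$, so that $\dot\eta=-K_y$, and let
$\xi=h\dot x=\vp'^{\,T}\eta$. Then $\dot x=H_\xi$ and
$\dot\xi=S\dot x+\vp'^{\,T}\dot\eta=-H_x$, as required.
\end{proof}

\section{The metric in normal coordinates}

The proof above shows that $c$ is the exponential map of $Y$ at $0$. The next
proposition is the heart of the matter.

\begin{prop}\label{normal}
The metric $c^*k$ is analytic near $0\in\bR^n$.
\end{prop}

\begin{proof}
Let $A(v):T_0F\oplus\bR^n\to\bR^m$ be the differential of $E$ at $(0,v)$. By the
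chain rule,
\begin{equation}\label{chain}
A(v)(w,u)=\exp'\big(0,L(0)v\big)\big(w,\ (\partial_wL)(0)\,v+L(0)u\big).
\end{equation}
Although $L$ is only $C^1$, it enters \eqref{chain} solely through the matrices
$L(0)$ and $(\partial_wL)(0)$, which do not depend on $v$. Hence $A(v)$ is an
analytic function of $v$. It is invertible for small $v$, because
$A(0)(w,u)=w+L(0)u$ and $\bR^m=T_0F\oplus L(0)\bR^n$.

Now use $c^{-1}$ as coordinates on $Y$. In these coordinates the metric is
$c^*k$, the submersion is $\psi=c^{-1}\circ\vp$, and \eqref{identity} says
$\psi(E(z,v))=v$. Differentiating at $(0,v)$ gives $\psi'(s(v))A(v)=\Pi$, where
$\Pi(w,u)=u$. Thus $\psi'(s(v))=\Pi A(v)^{-1}$, and \eqref{sub}, applied to
$\psi$ at the point $s(v)$, becomes
\begin{equation}\label{formula}
(c^*k)(v)^{-1}=\big(\Pi A(v)^{-1}\big)\,h(s(v))^{-1}\,\big(\Pi A(v)^{-1}\big)^T.
\end{equation}
The right hand side is analytic in $v$.
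\end{proof}

A geometer will recognize in the vectors $A(v)(w,0)$ the values of holonomy
fields, cf.\ \cite[Chapter 1]{GW}, but the proof needs none of their theory.

\section{The analytic structure of the base}

Theorem \ref{main} is the case $p=\infty$ of the following.

\begin{thm}\label{precise}
Let $p\in[1,\infty]$, and let $\vp$ be a $C^{p+1}$ Riemannian submersion of an
analytic Riemannian manifold $(X,h)$ onto a $C^{p+1}$ manifold $Y$ with a $C^p$
metric $k$. Then the maximal $C^{p+1}$ atlas of $Y$ contains an analytic atlas
in which $k$ is analytic.
\end{thm}

\begin{proof}
Consider all $C^{p+1}$ charts of $Y$ in which $k$ is analytic. They cover $Y$,
by Proposition \ref{normal} and the surjectivity of $\vp$. A transition map
$\tau$ between two of them is a $C^2$ isometry between analytic metrics on open
subsets of $\bR^n$, so it takes geodesics to geodesics. If $\exp_1,\exp_2$ are
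the exponential maps of the two metrics, then for $a$ in the domain of $\tau$
and for small $u$
\[
\tau\big(\exp_1(a,u)\big)=\exp_2\big(\tau(a),\tau'(a)u\big).
\]
The right hand side is analytic in $u$, and $u\mapsto\exp_1(a,u)$ is an analytic
diffeomorphism of a neighborhood of $0$ onto a neighborhood of $a$. Therefore
$\tau$ is analytic near $a$, and our charts form an analytic atlas.
\end{proof}

In comparison, \cite[Theorem 4.1]{L} assumes that $p>3$ is nonintegral, and
obtains compatibility with the $C^p$ rather than the $C^{p+1}$ structure of $Y$.

We end with two remarks. First, all statements and proofs above remain valid if
``analytic'' is replaced by ``$C^\infty$'' throughout. For $C^2$ submersions
this recovers the answer that Lytchak and Wilking gave to Lempert's question
\cite[Theorem 1.1]{LW}. Second, we never used that $h$ and $k$ are positive,
only that they are nondegenerate and that horizontal vectors form a complement
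to $\Ker\vp_*$. Hence Theorem \ref{precise} holds, with the same proof, for
semi-Riemannian submersions of any signature.

\end{document}
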